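\documentclass[12pt]{amsart}
\usepackage[left=3cm,top=2.5cm,bottom=2.5cm,right=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Cov}{Cov}

\title[Universality for Jack-deformed random Young diagrams]{A short proof of universality for Jack-deformed random Young diagrams at varying temperatures}
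\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cuenca, Dołęga and Moll showed that the limit shape and the Gaussian fluctuations of two models of Jack-deformed random Young diagrams are given by the same sums over lattice paths, at high, low and fixed temperature. We give a short direct proof. The observables of a diagram are eigenvalues of explicit polynomials in creation and annihilation operators. In both models these operators obey Wick's formula asymptotically, and the theorems follow by expanding the polynomials to first order. The argument also proves the law of large numbers and central limit theorem of Dołęga and Śniady that the original proof takes as input. About Jack symmetric functions it uses only their definition.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Jack-deformed random Young diagrams}

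Random partitions built from Jack symmetric functions are discrete relatives of the $\beta$-ensembles, with the Jack parameter $\al$ in the role of $2/\beta$. The basic example is the Jack--Plancherel measure, for which Dołęga and Féray \cite{DF16} proved a law of large numbers (LLN) and a central limit theorem (CLT).

Two generalizations concern us. Dołęga and Śniady \cite{DS19} proved an LLN and a CLT for diagrams of size $d$ attached to Jack characters with the approximate factorization property. This extended work of Biane \cite{Bia01} and Śniady \cite{Sni06} on the case $\al=1$, but gave no explicit formulas for general $\al=\al(d)$. Moll \cite{Mol15,Mol23} studied Jack measures, which live on diagrams of all sizes. Cuenca, Dołęga and Moll \cite{CDM} computed the asymptotics of a family of Jack measures, the Jack--Thoma measures, and then showed that their formulas are universal: they also govern the model of \cite{DS19}.

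We reprove this universality theorem, together with the limit theorems for both models, by a single argument.

\subsection{Profiles and lattice paths}

Let $\Lambda=T_{w,h}\la$ be the Young diagram of a partition $\la$, drawn with boxes of width $w$ and height $h$. In the coordinates $(X-Y,X+Y)$ its boundary is the graph of a function $\omega_\Lambda$, the \emph{profile}, with local minima $x_0<\dots<x_r$ and local maxima $y_1<\dots<y_r$. Kerov's \emph{transition measure} \cite{Ker93} is the probability measure $\mu_\Lambda$ defined by
\begin{equation}\label{eq:G}
\int\frac{\mu_\Lambda(dx)}{z-x}=\frac{1}{z-x_0}\prod_{j=1}^r\frac{z-y_j}{z-x_j}.
\end{equation}
The function $\sigma_\Lambda(x):=(\omega_\Lambda(x)-|x|)/2$ has second derivative $\sum\delta_{x_j}-\sum\delta_{y_j}-\delta_0$. Two integrations by parts therefore give the Markov--Krein relation
\begin{equation}\label{eq:MK}
\int\frac{\mu_\Lambda(dx)}{z-x}=\frac1z\exp\int\frac{\sigma_\Lambda(x)\,dx}{(z-x)^2},\qquad z\notin\R,
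\end{equation}
which also defines the transition measure of a limit profile. Put $M_\ell(\Lambda):=\int x^\ell\mu_\Lambda(dx)$ and, for $\ell\ge2$, $S_\ell(\Lambda):=(\ell-1)\int x^{\ell-2}\sigma_\Lambda(x)\,dx$. Then $S_2(\Lambda)$ is the area of $\Lambda$, and expanding \eqref{eq:MK} at infinity gives
\begin{equation}\label{eq:MS}
1+\sum_{\ell\ge1}M_\ell(\Lambda)t^\ell=\exp\sum_{\ell\ge2}S_\ell(\Lambda)t^\ell .
\end{equation}

An \emph{excursion} $\Gamma$ of length $|\Gamma|=\ell$ is a sequence of nonnegative integer heights $0=i_0,i_1,\dots,i_\ell=0$. Its $j$-th step has \emph{increment} $i_j-i_{j-1}$, and $r(\Gamma):=\#\{j\ge1: i_j=0\}$. Given $g\in\R$ and a real sequence $\vv=(v_1,v_2,\dots)$, set
\[ v_{-1}:=1,\qquad v_{-2}=v_{-3}=\dots:=0. \]
A step of increment $a\ne0$ has weight $v_a$, and a horizontal step at height $i$ has weight $ig$. Let $\wt(\Gamma)$ be the product of the weights of the steps. It vanishes unless $\Gamma$ is a \emph{Łukasiewicz path}, meaning that all down steps have increment $-1$ and no horizontal step is at height $0$. Define the polynomials
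\[
\sM_\ell(g,\vv):=\sum_{|\Gamma|=\ell}\wt(\Gamma),\qquad
\sS_\ell(g,\vv):=\sum_{|\Gamma|=\ell}\frac{\wt(\Gamma)}{r(\Gamma)} .
\]
We also need excursions with one marked step. For $a\neq0$ put
\[
\sS_\ell^{[a]}:=\sum_{|\Gamma|=\ell}\ \sum_{\substack{e\text{ a step of }\Gamma\\ \text{of increment }a}}\frac{\wt(\Gamma\setminus e)}{r(\Gamma)},
\qquad\text{and}\qquad
\sC_{k,l}:=\sum_{n\ge1}n\,\sS_k^{[-n]}\,\sS_l^{[n]},
\]
where $\wt(\Gamma\setminus e)$ omits the weight of $e$. Only excursions of height less than $\ell+|a|$ contribute to $\sS_\ell^{[a]}$, and $\sS^{[a]}_\ell=0$ for $a\ge\ell$. So these are polynomials as well.

\subsection{Main result for characters with the approximate factorization property}

Let $\Sym=\R[p_1,p_2,\dots]$ be the algebra of symmetric functions. For $\al>0$ it carries the scalar product $\langle p_\mu,p_\nu\rangle=\delta_{\mu\nu}\al^{\ell(\mu)}z_\mu$, where $z_\mu=\prod_i i^{m_i}m_i!$ if $\mu$ has $m_i$ parts equal to $i$. The Jack functions $J_\la=\sum_\mu\theta_\mu(\la)p_\mu$ are the orthogonal basis that is triangular with respect to the monomial basis $(m_\la)$ in dominance order, normalized by $\theta_{(1^{|\la|})}(\la)=1$ \cite[VI.10]{Mac95}.

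Write $\|\mu\|:=|\mu|-\ell(\mu)$. For partitions $\la,\mu$ of $d$, put $\chi_\la(\mu):=\al^{-\|\mu\|/2}z_\mu\theta_\mu(\la)/d!$. A \emph{Jack character} is a convex combination
\[ \chi_d=\sum_{|\la|=d}\PP_{\chi_d}(\la)\,\chi_\la . \]
We extend it to $|\mu|<d$ by appending parts equal to $1$. Let $\kappa_n(k_1,\dots,k_n)$ be the classical cumulants obtained by regarding the numbers $\chi_d(k_1,\dots,k_n)$ as mixed moments. For example, $\kappa_2(k,l)=\chi_d(k,l)-\chi_d(k)\chi_d(l)$.

A sequence $(\chi_d)$ has the \textbf{approximate factorization property} (AFP) if the limits
\begin{equation}\label{eq:AFP}
\lim_{d\to\infty}d^{(k_1+\dots+k_n+n-2)/2}\,\kappa_n(k_1,\dots,k_n),\qquad n\ge1,\ k_i\ge2,
\end{equation}
exist and are finite, and the limits $v_k$ for $n=1$ satisfy
\begin{equation}\label{eq:growth}
|v_k|\le (Ck)^k\quad\text{for some $C$ and all $k$}.
\end{equation}
We set $v_1:=1$ and denote the limits for $n=2$ by $v_{(k|l)}$. The AFP is \textbf{enhanced} if moreover $d^{(k-1)/2}\chi_d(k)=v_k+v_k'd^{-1/2}+o(d^{-1/2})$ for all $k\ge2$.

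Let $\al=\al(d)$, sample $\la$ from $\PP_{\chi_d}$, and put
\begin{equation}\label{eq:scale1}
w=\sqrt{\al/d},\qquad h=1/\sqrt{\al d},\qquad \Lambda_d=T_{w,h}\la,\qquad g_d=w-h .
\end{equation}
High, low and fixed temperature correspond to a positive, negative and zero limit of $g_d$. The following is \cite[Theorem 1.3]{CDM} in its detailed form \cite[Theorems 5.1 and 5.2]{CDM}, together with the LLN and CLT to which it refers.

\begin{theorem}[Universality]\label{thm:main}
Let $(\chi_d)$ be Jack characters with the AFP, and suppose that $g_d\to g\in\R$.

\textup{(a)} The profiles $\omega_{\Lambda_d}$ converge in the supremum norm, in probability, to a deterministic function $\omega_{g;\vv}$ that depends only on $(g,\vv)$. Its transition measure is the unique probability measure with moments $\sM_\ell(g,\vv)$. The function $\sigma_{g;\vv}=(\omega_{g;\vv}-|x|)/2$ is the unique nonnegative continuous function with $(\ell-1)\int x^{\ell-2}\sigma_{g;\vv}\,dx=\sS_\ell(g,\vv)$ for all $\ell\ge2$.

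\textup{(b)} Suppose also that the AFP is enhanced and $g_d=g+g'd^{-1/2}+o(d^{-1/2})$. Put $\Delta_d:=\sqrt d\,(\omega_{\Lambda_d}-\omega_{g;\vv})/2$. Then the variables $\int x^{\ell-2}\Delta_d\,dx$, $\ell\ge2$, converge jointly, in distribution and in moments, to a Gaussian family $(Y_\ell)$ with
\begin{align}
(\ell-1)\,\E Y_\ell&=\Big(g'\frac{\partial}{\partial g}+\sum_{i\ge2}v_i'\frac{\partial}{\partial v_i}\Big)\sS_\ell,\label{eq:mean}\\
(k-1)(l-1)\Cov(Y_k,Y_l)&=\sC_{k,l}-\sS_k^{[-1]}\sS_l^{[-1]}+\sum_{a,b\ge2}v_{(a|b)}\,\sS_k^{[a]}\sS_l^{[b]} .\label{eq:cov}
\end{align}
\end{theorem}

\begin{remark}\label{rem:match}
Multiplying out \eqref{eq:cov} gives the covariance exactly as written in \cite{CDM}, where $r(\Gamma)$ is called $|\mathbf S^0(\Gamma)|$. The term $\sC_{k,l}$ runs over two excursions with one pairing, of weight $n$, between a step $-n$ of the first and a step $+n$ of the second. This is the sum over connected Łukasiewicz ribbon paths with one pairing. The other two terms form the sum over two Łukasiewicz paths with one marked step each, under the convention $v_{(-1|-1)}=-1$ of \cite{CDM}.
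\end{remark}

\subsection{Main result for Jack--Thoma measures}

Fix $\vv$ with $v_1>0$, and let $\al=\al(d)$ and $u=u(d)$ be positive. Assume that the weights
\[
\PP_{u;\vv}(\la):=e^{-u^2v_1/\al}\;\frac{u^{|\la|}\,J_\la|_{p_k=uv_k}}{\langle J_\la,J_\la\rangle}
\]
are nonnegative for all $\la$ and $d$. They then form a probability measure on all partitions, the \textbf{Jack--Thoma measure}. Sample $\la$ from it, and put
\begin{equation}\label{eq:scale2}
w=\al/u,\qquad h=1/u,\qquad \Lambda_d=T_{w,h}\la,\qquad g_d=w-h .
\end{equation}

\begin{theorem}\label{thm:JT}
\textup{(a)} If $\al/u^2\to0$ and $g_d\to g\in\R$, then Theorem~\ref{thm:main}\textup{(a)} holds for $\Lambda_d$, with the same function $\omega_{g;\vv}$.

\textup{(b)} Suppose also that $\al/u^2\sim1/d$ and $g_d=g+g'd^{-1/2}+o(d^{-1/2})$. Then the convergence in Theorem~\ref{thm:main}\textup{(b)} holds for $\Delta_d:=\frac{u}{\sqrt\al}(\omega_{\Lambda_d}-\omega_{g;\vv})/2$, with
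\[ (\ell-1)\,\E Y_\ell=g'\,\frac{\partial\sS_\ell}{\partial g},\qquad (k-1)(l-1)\Cov(Y_k,Y_l)=\sC_{k,l}. \]
\end{theorem}

These are \cite[Theorems 1.1 and 1.2]{CDM}. There the diagram is further dilated by $v_1^{-1/2}$, which multiplies $M_\ell$ and $S_\ell$ by $v_1^{-\ell/2}$. We do not revisit the examples or the description of staircase limit shapes in \cite{CDM}.

\subsection{The method and its relation to earlier work}

The proof in \cite{CDM} first treats Jack--Thoma measures, by expanding all cumulants over connected ribbon paths. It then produces many such measures from the Kerov--Okounkov--Olshanski classification, conditions them on their size, and reaches general characters by polynomial interpolation. The last step needs the structure theory of Jack characters from \cite{DF16} and the limit theorems of \cite{DS19}, which in turn rest on \cite{Sni16}.

We use none of this. The observable $S_\ell$ is the eigenvalue of a noncommutative polynomial in operators $q_{\pm1},q_{\pm2},\dots$, and a Jack character defines a linear functional on such polynomials. The AFP says that under this functional $q_k$ is close to $v_k$, with Gaussian fluctuations of size $d^{-1/2}$. Likewise $q_{-1}$ is close to $1$, with fluctuations of ``variance'' $-1/d$. We then apply the delta method. The value of the polynomial gives the limit shape, and its gradient, which marks one step of a path, gives the covariance.

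Several ingredients are known. The operators are those of Nazarov and Sklyanin \cite{NS13}, and their link with transition measures is due to Moll \cite{Mol15}. We include a short proof of their diagonalization, for which we claim no novelty: it passes to a Dunkl-type operator, as in Sergeev and Veselov \cite{SV15}, and follows the triangular computation of Dunkl and Gorin \cite{DG}. Linearizing an operator around a coherent state is a standard semiclassical device \cite{Hep74}. Moll \cite{Mol15} applied the semiclassical analysis of coherent states to Jack measures, and our treatment of Theorem~\ref{thm:JT} is a variant of it. Bufetov and Gorin \cite{BG18} and Huang \cite{Hua21} derive CLTs by applying differential operators to generating functions with small cumulants.

For diagrams of fixed size, the closest earlier result is the expansion of products of moments in Jack characters by Ben Dali and Dołęga \cite[Theorem 3.6]{BDD}. Our identity \eqref{eq:E} is essentially an operator form of it. What we add is the Wick formula for an arbitrary character with the AFP, and the observation that it makes the ribbon path expansion, and the comparison of the two models, unnecessary.

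\subsection{Organization of the paper}

Section~\ref{sec:NS} introduces and diagonalizes the operators. Section~\ref{sec:models} turns each model into a linear functional and proves the Wick formula. Section~\ref{sec:proof} deduces both theorems. Beyond the definitions above, we use only the Arzelà--Ascoli theorem, the method of moments, and Carleman's criterion: a finite positive measure on $\R$ whose moments satisfy $\sum_k m_{2k}^{-1/(2k)}=\infty$ is determined by them.

\section{Nazarov--Sklyanin operators}\label{sec:NS}

\subsection{Excursions as operators}

Fix $w,h>0$ with $w/h=\al$, and put $\hbar:=wh$. For $k\ge1$ define operators on $\Sym$ by
\[ q_k:=h\,p_k,\qquad q_{-k}:=wk\frac{\partial}{\partial p_k}=\hbar k\frac{\partial}{\partial q_k}. \]
We also regard $q_k$ and $q_\mu:=\prod_i q_{\mu_i}$ as elements of $\Sym$. The operator $q_{-k}$ is adjoint to $q_k$, and
\begin{equation}\label{eq:comm}
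[q_a,q_b]=\hbar\,b\,\delta_{a+b,0}.
\end{equation}
Give a step of increment $a\ne0$ the weight $q_a$, and a horizontal step at height $i$ the weight $i(w-h)$. Let $W(\Gamma)$ be the product of these weights from left to right, so that the last step acts first. Set
\[
\widehat M_\ell:=\sum_{|\Gamma|=\ell}W(\Gamma),\qquad \widehat S_\ell:=\sum_{|\Gamma|=\ell}\frac{W(\Gamma)}{r(\Gamma)} .
\]
The operator $W(\Gamma)$ preserves degree and kills all functions whose degree is less than the height of $\Gamma$, so these sums make sense. They are self-adjoint, because reversing $\Gamma$ replaces $W(\Gamma)$ by its adjoint.

Let $B:=\sum_{r(\Gamma)=1}t^{|\Gamma|}W(\Gamma)$. Cutting an excursion at its returns to $0$ gives
\begin{equation}\label{eq:log}
\log\Big(1+\sum_{\ell\ge1}\widehat M_\ell t^\ell\Big)=\log\frac1{1-B}=\sum_{r\ge1}\frac{B^r}{r}=\sum_{\ell\ge2}\widehat S_\ell t^\ell .
\end{equation}
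The same identity holds for $\sM_\ell$ and $\sS_\ell$.

\begin{theorem}[Nazarov--Sklyanin \cite{NS13}]\label{thm:NS}
For $\Lambda=T_{w,h}\la$ we have $\widehat M_\ell J_\la=M_\ell(\Lambda)J_\la$ and $\widehat S_\ell J_\la=S_\ell(\Lambda)J_\la$.
\end{theorem}

\begin{proof}
By \eqref{eq:MS} and \eqref{eq:log} it suffices to treat $\widehat M_\ell$. We will show that
\begin{equation}\label{eq:tri}
\widehat M_\ell\, m_\la\in M_\ell(\Lambda)\,m_\la+\operatorname{span}\{m_\nu:\nu<\la\}.
\end{equation}
Then $\widehat M_\ell$ is triangular in the orthogonal basis $(J_\la)$, with diagonal entries $M_\ell(\Lambda)$. Being self-adjoint, it is diagonal.

\emph{Step 1: finitely many variables.} Define $L$ on $\Sym[\zeta]$ by
\[ L(f\zeta^j):=\sum_{k=1}^{j}(q_kf)\zeta^{j-k}+j(w-h)f\zeta^j+\sum_{k\ge1}(q_{-k}f)\zeta^{j+k},\qquad f\in\Sym. \]
The entry of $L$ from $\zeta^j$ to $\zeta^i$ is the weight of a step from height $i$ to height $j$. Hence $\widehat M_\ell f=(L^\ell f)|_{\zeta=0}$. Now take $n\ge|\la|$, evaluate symmetric functions at $t_0,\dots,t_n$, and put $\zeta=t_0$. This turns $L$ into
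\[ D:=w\,t_0\frac{\partial}{\partial t_0}+h\sum_{i=1}^n\frac{t_i}{t_0-t_i}(1-s_i), \]
where $s_i$ exchanges $t_0$ and $t_i$. Indeed, for symmetric $f$ the first term sends $ft_0^j$ to $wjft_0^j+\sum_{k\ge1}(q_{-k}f)t_0^{j+k}$, and the second sends it to $hf\sum_{k=1}^j(p_k-t_0^k)t_0^{j-k}$. Therefore
\[ (\widehat M_\ell f)(t_1,\dots,t_n)=(D^\ell f)|_{t_0=0}. \]

\emph{Step 2: triangularity.} The polynomial $\frac{t_i}{t_0-t_i}(1-s_i)\,t_0^at_i^b$ equals $\sum_{c=b}^{a-1}t_0^ct_i^{a+b-c}$ if $a\ge b$, and $-\sum_{c=a}^{b-1}t_0^ct_i^{a+b-c}$ if $a<b$. Terms with $c$ strictly between $a$ and $b$ are lower, in the sense that their sorted exponents are smaller in dominance order. So $D$ preserves the span of the monomials lower than $\la$. Modulo this span, for any rearrangement $\eta$ of $(\la_1,\dots,\la_{n+1})$,
\[ Dt^\eta\equiv\big(w\eta_0-h\,\#\{i:\eta_i>\eta_0\}\big)t^\eta+h\sum_{i:\,\eta_i<\eta_0}s_it^\eta . \]
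Let $0=a_0<\dots<a_r$ be the distinct values among $\la_1,\dots,\la_{n+1}$. The local extrema of $\omega_\Lambda$ are
\[ x_j=wa_j-h\,\#\{i:\la_i>a_j\},\qquad y_j=wa_j-h\,\#\{i:\la_i\ge a_j\}, \]
with $j\ge1$ in the second formula. Write $m_\la=f_0+\dots+f_r$, where $f_j$ collects the monomials in which $t_0$ has exponent $a_j$. For $j\ge1$ the part $a_j$ occurs $(x_j-y_j)/h$ times in $\la$. Hence $Df_0\equiv x_0f_0$ and
\[ Df_j\equiv x_jf_j+(x_j-y_j)(f_0+\dots+f_{j-1}),\qquad j\ge1. \]

\emph{Step 3: the resolvent.} Write $(z-D)^{-1}m_\la\equiv\sum_jb_jf_j$, as a series in $1/z$. By Step 2, $(z-x_j)b_j=1+\sum_{i>j}(x_i-y_i)b_i$. Thus $(z-x_r)b_r=1$, and subtracting consecutive equations gives $(z-x_{j-1})b_{j-1}=(z-y_j)b_j$. So $b_0$ is the right side of \eqref{eq:G}. Setting $t_0=0$ kills $f_1,\dots,f_r$, sends $f_0$ to $m_\la(t_1,\dots,t_n)$, and keeps lower terms lower. Since $n\ge|\la|$, this proves \eqref{eq:tri}.
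\end{proof}

\subsection{Truncation}

Let $\widehat S^N_\ell$ be the part of $\widehat S_\ell$ coming from excursions of height at most $N$. It is a polynomial in finitely many $q_a$.

\begin{lemma}\label{lem:trunc}
If $\ell_1+\dots+\ell_n\le N$, then $\widehat S_{\ell_1}\cdots\widehat S_{\ell_n}q_1^m=\widehat S^N_{\ell_1}\cdots\widehat S^N_{\ell_n}q_1^m$ for all $m\ge0$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be an excursion of length at most $N$ that visits a height $i>N$. The steps after this visit act first. Together they lower the degree by $i$, while each lowers the power of $q_1$ dividing a polynomial by at most one. So they turn $q_1^m$ into a polynomial of degree $m-i<m-N$ that is divisible by $q_1^{\max(m-N,0)}$, and this must be zero. Hence $W(\Gamma)q_1^m=0$. Apply this to concatenations of excursions of lengths $\ell_1,\dots,\ell_n$.
\end{proof}

\section{The two models of random Young diagrams}\label{sec:models}

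From now on $w,h$ are given by \eqref{eq:scale1} or \eqref{eq:scale2}, and the hypotheses of part (a) of the relevant theorem are in force. In particular $\hbar\to0$, since $\hbar=1/d$ in the first model and $\hbar=\al/u^2$ in the second.

For each model and each $d$ we define a linear functional $\tau$ on the algebra generated by the $q_a$, with $\tau(1)=1$. We write
\[ c_a:=\tau(q_a),\qquad \xi_a:=\frac{q_a-c_a}{\sqrt\hbar},\qquad \cc:=(c_1,c_2,\dots), \]
and check two properties. The first is that $\tau$ computes expectations:
\begin{equation}\label{eq:E}
\E\big[S_{\ell_1}(\Lambda_d)\cdots S_{\ell_n}(\Lambda_d)\big]=\tau\big(\widehat S^N_{\ell_1}\cdots\widehat S^N_{\ell_n}\big)\quad\text{if }\ell_1+\dots+\ell_n\le N.
\end{equation}
The second is that $c_a=v_a$ for $a<0$, that $c_a\to v_a$ for $a>0$, and that for a symmetric matrix $K$,
\begin{equation}\label{eq:Z}
\tau\Big(e^{\sum_{k\ge1}s_k\xi_k}\,e^{\sum_{k\ge1}s_{-k}\xi_{-k}}\Big)\longrightarrow\exp\Big(\frac12\sum_{a,b}K_{ab}s_as_b\Big)
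\end{equation}
coefficientwise in the formal variables $s_a$. Below, $F$ and $\widehat F$ denote the products $S_{\ell_1}\cdots S_{\ell_n}$ and $\widehat S_{\ell_1}\cdots\widehat S_{\ell_n}$.

\subsection{First model: Jack characters}

Define a linear form $\varphi$ on $\Sym$ as follows. For $\mu$ without parts equal to $1$ and $m\ge0$, let $\varphi(q_\mu q_1^m)$ be $d^{\|\mu\|/2}\chi_d(\mu)$ if $|\mu|\le d$, and $0$ otherwise. Put
\[ \tau(X):=\varphi(Xq_1^d). \]

\begin{lemma}\label{lem:first}
Both properties hold, with $c_k=d^{(k-1)/2}\chi_d(k)$ for $1\le k\le d$. Here $K_{-1,-1}=-1$, $K_{ab}=v_{(a|b)}$ for $a,b\ge2$, and all other entries of $K$ vanish.
\end{lemma}

\begin{proof}
For partitions $\la,\mu$ of $d$, the definitions give
\[ \langle q_\mu,J_\la\rangle=w^{\ell(\mu)}z_\mu\theta_\mu(\la)=w^d\,d!\;d^{\|\mu\|/2}\chi_\la(\mu). \]
Hence, for $f$ homogeneous of degree $d$,
\[ \varphi(f)=\sum_{|\la|=d}\PP_{\chi_d}(\la)\,\frac{\langle f,J_\la\rangle}{\langle q_1^d,J_\la\rangle}. \]
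Take $f=\widehat Fq_1^d$. By self-adjointness and Theorem~\ref{thm:NS}, the fraction equals $F(T_{w,h}\la)$. With Lemma~\ref{lem:trunc}, this proves \eqref{eq:E}.

Next, $e^{\sum s_{-k}q_{-k}}q_1^d=(q_1+s_{-1}/d)^d$, and $\varphi(q_1f)=\varphi(f)$ for all $f$. By the definition of cumulants,
\begin{multline*}
\log\tau\Big(e^{\sum s_kq_k}\,e^{\sum s_{-k}q_{-k}}\Big)=d\log\Big(1+\frac{s_{-1}}{d}\Big)+s_1\\
+\sum_{n\ge1}\frac1{n!}\sum_{k_1,\dots,k_n\ge2}d^{(k_1+\dots+k_n-n)/2}\kappa_n(k_1,\dots,k_n)\,s_{k_1}\cdots s_{k_n},
\end{multline*}
where the coefficient of each monomial is correct once $d\ge k_1+\dots+k_n$. The linear terms give the $c_a$. By \eqref{eq:AFP}, the coefficients of degree $n$ are $O(d^{1-n})$. Passing from $q_a$ to $\xi_a$ deletes the linear terms and multiplies the terms of degree $n$ by $d^{n/2}$. So only the quadratic terms survive, and they tend to $-\frac12s_{-1}^2+\frac12\sum_{a,b\ge2}v_{(a|b)}s_as_b$.
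\end{proof}

\subsection{Second model: Jack--Thoma measures}

Put
\[ \tau(X):=e^{-v_1/\hbar}\,\big(Xe^{q_1/\hbar}\big)\big|_{q_k=v_k}. \]

\begin{lemma}\label{lem:second}
Both properties hold, with $c_k=v_k$ and $K=0$. Moreover $\vv$ satisfies \eqref{eq:growth}.
\end{lemma}

\begin{proof}
Since $\langle q_1^m,J_\la\rangle=w^mm!$ for $|\la|=m$, and $w/\hbar=u$, we have
\[ \frac{q_1^m}{\hbar^m\,m!}=\sum_{|\la|=m}\frac{u^mJ_\la}{\langle J_\la,J_\la\rangle}. \]
Apply $\widehat F$, using Theorem~\ref{thm:NS} on the right and Lemma~\ref{lem:trunc} on the left. Then set $q_k=v_k$, that is $p_k=uv_k$, and sum over $m$. This gives \eqref{eq:E}; the sum over $\la$ converges absolutely because the same computation applies to $F^2$. Also
\[ \tau\Big(e^{\sum s_kq_k}\,e^{\sum s_{-k}q_{-k}}\Big)=\exp\Big(s_{-1}+\sum_{k\ge1} s_kv_k\Big), \]
so $c_a=v_a$ and the left side of \eqref{eq:Z} equals $1$.

For the last claim, fix one value of $d$. We have $J_{(1^k)}=k!\,e_k$, where $e_k$ is the elementary symmetric function, and its squared norm is $k!\,\al(\al+1)\cdots(\al+k-1)$. So $0\le\PP_{u;\vv}((1^k))\le1$ gives $|e_k|\le(C_0k)^k$ at $p_j=uv_j$, for some $C_0$. By Newton's identities, $p_k$ is the sum of $\pm k_1e_{k_1}\cdots e_{k_j}$ over the $2^{k-1}$ compositions of $k$. Hence $|uv_k|\le k2^k(C_0k)^k$.
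\end{proof}

\subsection{The Wick formula}

Put $C_{-n,n}:=K_{-n,n}+n$ for $n\ge1$, and $C_{ab}:=K_{ab}$ otherwise. By \eqref{eq:comm}, $[\xi_a,\xi_b]=C_{ab}-C_{ba}$.

\begin{lemma}\label{lem:wick}
In both models, for all nonzero integers $a_1,\dots,a_n$,
\[ \lim_{d\to\infty}\tau(\xi_{a_1}\cdots\xi_{a_n})=\sum_{\pi}\ \prod_{\{i<j\}\in\pi}C_{a_ia_j}, \]
where $\pi$ runs over the perfect matchings of $\{1,\dots,n\}$.
\end{lemma}

\begin{proof}
If all positive indices precede all negative ones, then $C_{a_ia_j}=K_{a_ia_j}$ for $i<j$, and the claim is \eqref{eq:Z}. Any word can be brought to this form by exchanging adjacent letters. Exchanging $\xi_a$ with the next letter $\xi_b$ decreases $\tau$ of the word by $C_{ab}-C_{ba}$ times $\tau$ of the word with these two letters deleted. The right side changes by the same rule, since only the matchings that pair these two letters change weight. The lemma follows by induction on $n$.
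\end{proof}

\section{Universal formulas for the limit shape and its fluctuations}\label{sec:proof}

\subsection{Linearization}

\begin{proposition}\label{prop:CLT}
In both models, the random variables
\[ X_\ell:=\frac{S_\ell(\Lambda_d)-\sS_\ell(g_d,\cc)}{\sqrt\hbar},\qquad\ell\ge2, \]
converge jointly, in moments and in distribution, to a centered Gaussian family with covariance
\[ \Sigma_{k,l}:=\sum_{a,b}C_{ab}\,\sS_k^{[a]}(g,\vv)\,\sS_l^{[b]}(g,\vv). \]
\end{proposition}

\begin{proof}
Fix $\ell_1,\dots,\ell_n\ge2$ and let $N$ be their sum. For $\ell\le N$, substitute $q_a=c_a+\sqrt\hbar\,\xi_a$ in the finite sum $\widehat S_\ell^N$, without reordering any factors. The constant term is $\sS_\ell(g_d,\cc)$, because Łukasiewicz paths of length $\ell$ have height less than $\ell$. So
\[ \frac{\widehat S_\ell^N-\sS_\ell(g_d,\cc)}{\sqrt\hbar}=\sum_{0<|a|\le N}\gamma_{\ell,a}\,\xi_a+\sqrt\hbar\,R_\ell . \]
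Here $\gamma_{\ell,a}$ is the sum defining $\sS_\ell^{[a]}(g_d,\cc)$, restricted to height at most $N$. The remainder $R_\ell$ is a combination of a fixed finite set of words in the $\xi_a$, with coefficients bounded in $d$.

By \eqref{eq:E}, the moment $\E[X_{\ell_1}\cdots X_{\ell_n}]$ is $\tau$ of the ordered product of these operators. By Lemma~\ref{lem:wick}, the terms containing a remainder are $O(\sqrt\hbar)$, and
\[ \lim_{d\to\infty}\E[X_{\ell_1}\cdots X_{\ell_n}]=\sum_\pi\ \prod_{\{i<j\}\in\pi}\ \sum_{a,b}C_{ab}\lim_{d\to\infty}\gamma_{\ell_i,a}\gamma_{\ell_j,b}. \]

The height restriction has no effect here. Indeed, $C_{ab}\neq0$ forces $b\ge-1$ and $a\ge-\max(1,b)$. An excursion contributing to $\sS^{[b]}_{\ell_j}$ is then a Łukasiewicz path, so its height and $b$ are both less than $\ell_j$. An excursion contributing to $\sS^{[a]}_{\ell_i}$ then descends by at most $\ell_i+\ell_j\le N$ in total. So the inner sum equals $\Sigma_{\ell_i,\ell_j}$.

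The case $n=2$ shows that $\Sigma$ is a limit of matrices of second moments, hence symmetric and positive semidefinite. The limits above are therefore the moments of a centered Gaussian family with covariance $\Sigma$, and the method of moments gives convergence in distribution.
\end{proof}

\subsection{From moments to the limit shape}

The next lemma is deterministic. Its path estimate and its rectangle bound are the ones used in \cite{CDM}.

\begin{lemma}\label{lem:shape}
Assume \eqref{eq:growth}. Let $(\Lambda_n)$ be rescaled Young diagrams with $S_\ell(\Lambda_n)\to\sS_\ell(g,\vv)$ for all $\ell\ge2$. Then $\omega_{\Lambda_n}$ converges uniformly to a function $\omega_{g;\vv}$ with all the properties listed in Theorem~\ref{thm:main}\textup{(a)}.
\end{lemma}

\begin{proof}
\emph{Step 1: determinacy.} Take $C\ge\max(1,|g|)$ in \eqref{eq:growth}. In a Łukasiewicz path of length $\ell$, an up step of increment $k$ has weight at most $(C\ell)^k$ in absolute value, and a horizontal step at most $C\ell$. The increments of the up steps add up to the number of down steps, so $|\wt(\Gamma)|\le(C\ell)^\ell$. Adding $1$ to each increment gives $\ell$ nonnegative integers with sum $\ell$, so there are at most $4^\ell$ such paths. Hence $|\sM_\ell|,|\sS_\ell|\le(4C\ell)^\ell$. By Carleman's criterion, each of the sequences $(\sM_\ell)$ and $(\sS_{\ell+2}/(\ell+1))$ is the moment sequence of at most one positive measure.

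\emph{Step 2: the profile.} The functions $\sigma_n:=\sigma_{\Lambda_n}$ are nonnegative and $1$-Lipschitz. The boundary point of $\Lambda_n$ above $x$ is the corner of a rectangle inside $\Lambda_n$, and comparing areas gives
\[ \sigma_n(x)\,\big(\sigma_n(x)+|x|\big)\le S_2(\Lambda_n)=O(1). \]
So the $\sigma_n$ are uniformly bounded and tend to $0$ at infinity uniformly in $n$. By the Arzelà--Ascoli theorem, every subsequence has a further subsequence converging uniformly on $\R$. Since
\[ \int_{|x|>R}|x|^k\sigma_n\,dx\le R^{-k-2}S_{2k+4}(\Lambda_n), \]
the moments pass to the limit. So every limit function has moments $\sS_{\ell+2}/(\ell+1)$. By Step 1 there is only one such function $\sigma_{g;\vv}$, and the whole sequence converges to it.

\emph{Step 3: the transition measure.} By \eqref{eq:MS} and the scalar form of \eqref{eq:log}, $M_\ell(\Lambda_n)\to\sM_\ell$ for all $\ell$. By Step 1 and the method of moments, $\mu_{\Lambda_n}$ converges weakly to the unique probability measure with these moments. Both sides of \eqref{eq:MK} pass to the limit, so this is the transition measure of $\omega_{g;\vv}=|x|+2\sigma_{g;\vv}$.
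\end{proof}

\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:JT}}

\begin{proof}[Proof of parts \textup{(a)}]
Condition \eqref{eq:growth} is assumed in the first model, and holds in the second by Lemma~\ref{lem:second}. Since $\hbar\to0$, Proposition~\ref{prop:CLT} gives $S_\ell(\Lambda_d)\to\sS_\ell(g,\vv)$ in probability for each $\ell$. Realize all the $\Lambda_d$ on one probability space. By a diagonal argument, every subsequence has a further subsequence along which all these limits hold almost surely. Along it, $\|\omega_{\Lambda_d}-\omega_{g;\vv}\|_\infty\to0$ almost surely, by Lemma~\ref{lem:shape}. This is equivalent to convergence in probability.
\end{proof}

\begin{proof}[Proof of parts \textup{(b)}]
In both models $\Delta_d=(\sigma_{\Lambda_d}-\sigma_{g;\vv})/\sqrt\hbar$ and $\hbar\sim1/d$. By part (a),
\[ (\ell-1)\int x^{\ell-2}\Delta_d\,dx=X_\ell+\frac{\sS_\ell(g_d,\cc)-\sS_\ell(g,\vv)}{\sqrt\hbar}. \]
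The last term is deterministic. By Taylor's formula for the polynomial $\sS_\ell$, it tends to the right side of \eqref{eq:mean}, with all $v_i'=0$ in the second model. Proposition~\ref{prop:CLT} now gives the Gaussian limit, with
\[ (k-1)(l-1)\Cov(Y_k,Y_l)=\Sigma_{k,l}=\sC_{k,l}+\sum_{a,b}K_{ab}\,\sS_k^{[a]}\sS_l^{[b]}. \]
Inserting the matrices $K$ from Lemmas~\ref{lem:first} and~\ref{lem:second} gives the two stated covariances.
\end{proof}

\begin{example}
In the first model $\sS_2^{[-1]}=\sS_2^{[1]}=1$, so $\Sigma_{2,2}=1-1=0$, as it must be for diagrams of fixed area. For $\ell=3$,
\[ \sS_3^{[1]}=g,\qquad \sS_3^{[2]}=1,\qquad \sS_3^{[-1]}=g+2v_2,\qquad \sS_3^{[-2]}=1+2gv_2+2v_3, \]
and so $\Sigma_{3,3}=2+2gv_2+4v_3-4v_2^2+v_{(2|2)}$.
\end{example}

\begin{remark}
For $n\ge3$, condition \eqref{eq:AFP} was used only in Lemma~\ref{lem:first}, where the weaker bound $\kappa_n(k_1,\dots,k_n)=o(d^{-(k_1+\dots+k_n)/2})$ suffices. Theorem~\ref{thm:main} therefore holds under this weaker assumption on the higher cumulants.
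\end{remark}

\end{document}
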